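# The optimal dimension and sparsity of sign-consistent Johnson–Lindenstrauss maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constant factors, which pairs of dimension and column sparsity are achievable by sign-consistent Johnson–Lindenstrauss distributions. This improves the upper bounds of Allen-Zhu, Gelashvili, Micali and Shavit and of Jagadeesan in both parameters, and it also improves the known lower bounds. The main construction uses random Reed–Solomon codewords as columns. A multiscale CountSketch covers the remaining range. The lower bound holds for arbitrary sign-consistent distributions.

## 1. Results

A real matrix is *sign-consistent* if each column is entrywise nonnegative or entrywise nonpositive. Fix $\varepsilon,\delta>0$. Call a pair of positive integers $(m,s)$ *achievable on $\mathbb R^n$* if there is a random sign-consistent $m\times n$ matrix $A$, with at most $s$ nonzero entries per column, such that
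$$\Pr\big[\,\big|\|Ax\|^2-1\big|>\varepsilon\,\big]\le\delta\qquad\text{for every unit }x\in\mathbb R^n. \tag{1}$$
Using norms in place of squared norms changes $\varepsilon$ by a constant factor.

Logarithms are natural, and throughout
$$p=\log(1/\delta),\qquad B=\varepsilon^2m .$$
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants, and $C$ denotes an absolute constant that may change from line to line. An unmarked norm is the Euclidean or operator norm.

### Previous bounds

Allen-Zhu, Gelashvili, Micali and Shavit [1] achieved $m=O(\varepsilon^{-2}p^2)$ with $s=O(\varepsilon^{-1}p)$. Jagadeesan [2] extended this to the tradeoff
$$m=O\Big(\frac{R\,p^2}{\varepsilon^2\log^2R}\Big),\qquad s=O\Big(\frac{p}{\varepsilon\log R}\Big),\qquad e\le R\le 1/\delta, \tag{2}$$
and asked for lower bounds on the tradeoff of that construction. CountSketch [3] is sign-consistent and gives $s=1$, $m=O(\varepsilon^{-2}/\delta)$ by Chebyshev's inequality.

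For large $n$, the known lower bounds are:

- $m\gtrsim\varepsilon^{-2}p$, even without the sign constraint [4, 5];
- $m\gtrsim\varepsilon^{-2}p^2/\log(p/\varepsilon)$ when $\delta\le\varepsilon^{12}$ [1];
- $s\gtrsim\varepsilon^{-1}p/\log(m/p)$ when $m$ is at most a small power of $1/\delta$, even without the sign constraint ([6]; see also [7]).

I know of no later improvement for sign-consistent matrices.

### What is new

For $B\ge e$ define
$$t(m)=\sqrt{\Big(1+\frac p{\log m}\Big)\Big(1+\frac p{\log B}\Big)},\qquad \Lambda(s)=\log\big(2\min\{s,1/\varepsilon\}\big).$$
Say that $(m,s)$ is *$K$-admissible* if $B\ge \max\{e,Kp\}$ and at least one of the following holds:

- **(I)** $B\ge K/(\delta\Lambda(s))$;
- **(II)** $B\ge Kp\,t(m)$ and $\varepsilon s\ge K\,t(m)$.

**Theorem 1.** There are absolute constants $c_0,c_*,C_*>0$ such that the following hold for all $0<\varepsilon,\delta\le c_0$.

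(a) Every $C_*$-admissible pair is achievable on $\mathbb R^n$ for every $n$.

(b) Every pair achievable on $\mathbb R^n$ for some $n\ge(\varepsilon\delta)^{-3}$ is $c_*$-admissible.

**Corollary 2.** Let $\varepsilon,\delta\le c_0$ and $n\ge(\varepsilon\delta)^{-3}$, and put
$$t_0=\frac{p}{\sqrt{\log p\cdot\min\{p,\log(p/\varepsilon)\}}}.$$
The smallest dimension of a sign-consistent distribution satisfying (1) is
$$m^*\asymp\frac1{\varepsilon^2}\min\Big\{p\,t_0,\ \ p+\frac1{\delta\log(1/\varepsilon)}\Big\}.$$
Dimension $O(\varepsilon^{-2}pt_0)$ is achievable with sparsity $O(t_0/\varepsilon)$.

*Proof.* We have $1\le t_0\le p$, and $t(m)\asymp t_0$ whenever $\sqrt p\le B\le p^3$. The two upper bounds follow from (II), and from (I) with $s=\lceil1/\varepsilon\rceil$. For the lower bound we may assume $B\le p^3$. Part (b) gives $B\ge c_*p\ge\sqrt p$, and then either $B\gtrsim pt_0$ or $B\gtrsim p+1/(\delta\log(1/\varepsilon))$. ∎

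The table shows three regimes.

| Regime | Previous bounds on $\varepsilon^2m^*$ | True order of $\varepsilon^2m^*$ | Sparsity used |
|---|---|---|---|
| $\varepsilon\ge p^{-O(1)}$ | $p^2/\log p$ to $p^2$ | $p^2/\log p$ | $O(\varepsilon^{-1}p/\log p)$ |
| $\delta=\varepsilon^{\Theta(1)}$ | $p$ to $p^2$ | $p^{3/2}/\sqrt{\log p}$ | $O(\varepsilon^{-1}\sqrt{p/\log p})$ |
| $\varepsilon\le e^{-1/\delta}$ | $p$ to $p^2$ | $p$ | $\lceil e^{1/\delta}\rceil$ |

At the dimension in (2), Theorem 1 replaces the sparsity in (2) by
$$s=O\bigg(\frac{p}{\varepsilon\sqrt{\log(Rp)\,\min\{p,\log(Rp/\varepsilon)\}}}\bigg).$$
We do not determine the optimum for $n<(\varepsilon\delta)^{-3}$.

### Tools and credit

Besides the inequalities of Hoeffding and Bernstein and basic properties of Shannon entropy, we use the following facts.

- **Hanson–Wright** [8]. Let $M$ be symmetric with zero diagonal, let $\sigma$ be a vector of independent uniform signs, and let $k\ge1$. Then $|\sigma^TM\sigma|\lesssim\sqrt k\|M\|_F+k\|M\|$ with probability at least $1-2e^{-k}$.
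- **Nets** [8]. There is a set of at most $9^k$ unit vectors in $\mathbb R^k$ such that every $k\times k$ matrix satisfies $\|M\|\le2\max x^TMy$, where $x,y$ range over the set.
- **Gibbs' variational inequality.** For laws $P,P'$ on a finite set, $\mathbb E_PF\le \mathrm{KL}(P\|P')+\log\mathbb E_{P'}e^F$.
- **The distributional JL lower bound** [4, 5]. For small enough $\varepsilon,\delta$, property (1) forces $m\gtrsim\min\{n,\varepsilon^{-2}p\}$.

Columns that are graphs of polynomials go back to Kautz and Singleton [9] and DeVore [10]. Kane and Nelson [11] used codes for sparse JL with independent signs. Section 2 is an average-case version of the argument of Krahmer and Ward [12].

Section 5 takes from [1] the plan of bounding the $\ell_1$ norms of columns and then aligning their signs. It also uses the tensor-power argument behind Welch's bound and the convexity argument of Kővári, Sós and Turán.

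Throughout, $c_0$ is small enough that $p$ and $1/\varepsilon$ exceed any absolute constant we need.

## 2. Reduction to a small Gram matrix

**Lemma 3.** Let $v_1,v_2,\dots,v'_1,v'_2,\dots$ be i.i.d. random unit vectors, and let $\Gamma=(\langle v_i,v'_j\rangle)_{i,j\le k}$. Suppose that $\eta>0$ satisfies
$$\mathbb E(\|\Gamma\|^2-\eta^2)_+\le\eta^2e^{-k/2}.$$
Let $A$ have columns $\sigma_iv_i$, where the $\sigma_i$ are independent uniform signs. Then for every unit vector $x$, we have $|\|Ax\|^2-1|\lesssim\eta$ with probability at least $1-5e^{-k/2}$.

*Proof.* Order the coordinates so that $|x_i|$ is nonincreasing. Split them into consecutive blocks $x^{(1)},x^{(2)},\dots$ of length $k$, padding with zeros. Put $\pi_1=1$, and for $a\ge2$ put $\pi_a=k\|x^{(a)}\|_\infty^2\le\|x^{(a-1)}\|^2$. Then $\sum_a\pi_a\le2$.

Let $\Gamma_{ab}$ be the blocks of $(\langle v_i,v_j\rangle)_{ij}-I$. The function $\Phi(M)=(\|M\|^2-\eta^2)_+$ is convex. We claim that $\mathbb E\Phi(\Gamma_{ab}/4)\le\eta^2e^{-k/2}$.

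For $a\ne b$ this follows from the hypothesis. For $a=b$, write $\Gamma_{aa}/4=\mathbb E_U[\Pi_U\Gamma_{aa}\Pi_{U^c}]$, where $\Pi_U$ projects onto a uniformly random set $U$ of coordinates. For fixed $U$, the matrix inside is distributed as a submatrix of $\Gamma$ padded with zeros. The claim follows from Jensen's inequality.

Set $Y=\sum_{a,b}\pi_a\pi_b\|\Gamma_{ab}\|^2$. Since
$$Y\le64\eta^2+16\sum_{a,b}\pi_a\pi_b\Phi(\Gamma_{ab}/4),$$
Markov's inequality gives $Y\le128\eta^2$ with probability at least $1-e^{-k/2}$. Fix such vectors $v_i$, and split $\|Ax\|^2-1$ into three parts.

- Pairs within the first block contribute at most $\|\Gamma_{11}\|\le\sqrt Y$ in absolute value.
- Given the signs in the first block, pairs with exactly one index there contribute twice a Rademacher sum. Its squared coefficients add up to at most $\sum_{b\ge2}\pi_b\|\Gamma_{1b}\|^2/k\le Y/k$.
- The remaining pairs contribute $\sigma^TM\sigma$, where the blocks of $M$ satisfy $\|M_{ab}\|^2\le\pi_a\pi_b\|\Gamma_{ab}\|^2/k^2$. Hence $\|M\|^2\le Y/k^2$ and $\|M\|_F^2\le Y/k$.

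By Hoeffding and Hanson–Wright, the last two parts are $O(\sqrt Y)$ with probability at least $1-4e^{-k}$. ∎

## 3. Reed–Solomon columns: condition (II)

Let $q\ge e^{10}$ be prime and let $4\le d\le s\le q$. Fix $S\subseteq\mathbb F_q$ with $|S|=s$. Let $\mathcal P$ be the set of polynomials over $\mathbb F_q$ of degree less than $d$. For $f\in\mathcal P$, let $v_f\in\mathbb R^{S\times\mathbb F_q}$ be $s^{-1/2}$ times the indicator of $\{(a,f(a)):a\in S\}$.

**Construction.** The columns of $A$ are $\sigma_iv_{f_i}$, with independent uniform polynomials $f_i\in\mathcal P$ and independent uniform signs $\sigma_i$.

Put $\lambda=s/q\le1$ and $J=\lfloor d/2\rfloor$, and define
$$Q(f,g)=|\{a\in S:f(a)=g(a)\}|,\qquad X(f,g)=\min\{Q(f,g),J\}.$$
Then $\langle v_f,v_g\rangle=Q/s$. If $f\ne g$, then $Q\le d-1$, so $Q\le2X$.

We will bound the norm of the $k\times k$ matrix $(X(f_i,g_j))$ by conditioning on the event that it is large. This calls for estimates on $X(f,g)$ when $f$ and $g$ are nonuniform and dependent.

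### 3.1 Independent nonuniform polynomials

All densities are relative to the uniform measure. For a probability density $\mu$ on $\mathcal P$, define
$$\ell(\mu)=\frac{1+\log\|\mu\|_\infty}{\log q}.$$

**Lemma 4.** Let $f\sim\mu$ and $g\sim\nu$ be independent, with $\ell(\mu),\ell(\nu)\le d/100$. For $e\le z\le q^{1/10}$,
$$\log\mathbb Ez^{X(f,g)}\le\lambda z+C\sqrt{\ell(\mu)\ell(\nu)}\,\log z .$$

*Proof.* **Step 1: character expansion.** For $\xi\in\mathbb F_q^S$, let $|\xi|$ be its Hamming weight and let
$$\psi_\xi(f)=\exp\Big(\frac{2\pi\sqrt{-1}}q\sum_{a\in S}\xi_af(a)\Big).$$
For $0\le i\le J$ define
$$\beta_i(\mu,\nu)=\sum_{T\subseteq S,\,|T|=i}\mathbb E\prod_{a\in T}\Big(\mathbf 1_{f(a)=g(a)}-\frac1q\Big)=q^{-i}\sum_{|\xi|=i}\mathbb E_\mu\psi_\xi\,\overline{\mathbb E_\nu\psi_\xi},$$
and write $\beta_i(\mu)=\beta_i(\mu,\mu)$. Then $\beta_0=1$, $\beta_i(\mu)\ge0$, and $|\beta_i(\mu,\nu)|^2\le\beta_i(\mu)\beta_i(\nu)$.

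The values of a uniform polynomial are $d$-wise independent, so the $\psi_\xi$ with $|\xi|\le J$ are orthonormal. Bessel's inequality gives
$$\beta_i(\mu)\le q^{-i}\|\mu\|_\infty\le q^{\ell(\mu)-i}. \tag{3}$$
Writing $\binom Qj$ as a sum over $j$-subsets of $S$ gives, for $j\le J$,
$$\mathbb E\binom Qj=\sum_{i\le j}\binom{s-i}{j-i}q^{i-j}\beta_i(\mu,\nu),\qquad\text{where }\binom{s-i}{j-i}q^{i-j}\le\frac{\lambda^{j-i}}{(j-i)!}. \tag{4}$$

**Step 2: one density.** Write $\ell=\ell(\mu)$ and $\beta_i=\beta_i(\mu)$. We claim that
$$P_\mu(u):=\sum_{i\le J}\beta_iu^i\le(1+u)^{C\ell}\qquad(0\le u\le q^{3/4}). \tag{5}$$
Let $L=\lfloor8\ell\rfloor$, so that $2L\le J$. By (3), $\beta_i\le q^{-7i/8}$ for $i>L$. Since $u/\log(1+u)$ is increasing and $\ell\ge1/\log q$,
$$\sum_{L<i\le J}\beta_iu^i\le2uq^{-7/8}\le2\ell\log(1+u). \tag{6}$$
This proves (5) when $L=0$.

Suppose $L\ge1$. Take $f,g$ independent, both with density $\mu$, and let $M_j=\mathbb E\binom Qj$. The maximum $\beta^*=\max_{i\le J}\beta_i\ge1$ is attained at some $i_*\le L$. By (4) and nonnegativity, $\beta_j\le M_j\le e\beta^*$ for all $j\le J$.

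A $j$-set is the union of at most $3^j$ ordered pairs of sets. Therefore
$$(\beta^*)^2\le M_{i_*}^2\le\mathbb E\binom Q{i_*}^2\le\sum_{j\le2L}3^jM_j\le5\cdot9^L\beta^*.$$
It follows that $M_L\le e\beta^*\le 5e\cdot 9^L$. Since $(Q/L)^L\le1+\binom QL$, we get $(\mathbb EQ^L)^{1/L}\le C_1L$ for an absolute constant $C_1\ge1$. So for $1\le i\le L$,
$$\beta_i\le M_i\le\frac{(C_1L)^i}{i!}\le\binom Li(eC_1)^i.$$
Hence $\sum_{i\le L}\beta_iu^i\le(1+eC_1u)^L\le(1+u)^{eC_1L}$. Adding (6) proves (5).

**Step 3: two densities.** Assume $\ell=\ell(\mu)\le\ell'=\ell(\nu)$, and put $\kappa=\sqrt{\ell'/\ell}$. Then $1\le\kappa^2\le(d\log q)/100\le q^{1.1}$, so $\kappa z^2\le q^{3/4}$.

We have $z^X\le\sum_{j\le J}z^j\binom Qj$. By (4) and Cauchy–Schwarz,
$$\mathbb Ez^X\le e^{\lambda z}\sum_{i\le J}|\beta_i(\mu,\nu)|z^i\le e^{\lambda z}\sqrt{P_\mu(\kappa z^2)P_\nu(1/\kappa)}.$$
The lemma now follows from (5), because
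$$\ell\log(1+\kappa z^2)+\ell'\log(1+1/\kappa)\le2\ell\log z+\ell\kappa+\ell'/\kappa\le4\sqrt{\ell\ell'}\log z.\qquad∎$$

### 3.2 Dependent polynomials

Write $H$ for entropy and $I$ for mutual information. For $f\sim\mu$, put $D(f)=d\log q-H(f)=\mathbb E\log\mu(f)$.

**Lemma 5.** Let $(f,g)$ have any joint law, with marginal densities $\mu,\nu$. For $e\le z\le q^{1/10}$,
$$\mathbb EX(f,g)\le\frac{I(f;g)+\lambda z}{\log z}+C\frac{\sqrt{(1+D(f))(1+D(g))}}{\log q}+C\big(\|\mu\|_\infty+\|\nu\|_\infty\big)q^{-d/200}.$$

*Proof.* Let $U=\lceil\max\{0,\log\mu(f)\}\rceil$, which takes at most $d\log q+2$ values. Let $\mu_u$ be the density of $f$ given $U=u$. Then
$$\|\mu_u\|_\infty\le\frac{\min\{e^u,\|\mu\|_\infty\}}{\Pr[U=u]}.$$
Since $y\log(1/y)\le1/e$, we have $\mathbb EU\le D(f)+2$. Comparison with the law $2^{-u-1}$ gives $H(U)\le1+\mathbb EU$. Consequently
$$\mathbb E\,\ell(\mu_U)\le\frac{1+\mathbb EU+H(U)}{\log q}\lesssim\frac{1+D(f)}{\log q}. \tag{7}$$
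Also $\mathbb E\|\mu_U\|_\infty\le(d\log q+2)\|\mu\|_\infty$. Markov's inequality gives
$$d\,\Pr[\ell(\mu_U)>d/100]\le e\,d(d\log q+2)\|\mu\|_\infty q^{-d/100}\lesssim\|\mu\|_\infty q^{-d/200}. \tag{8}$$

Define $V$ and $\nu_v$ from $g$ in the same way. Let $K_{uv}$ be the KL divergence of the law of $(f,g)$ given $(U,V)=(u,v)$ from $\mu_u\otimes\nu_v$. By the chain rule,
$$\mathbb EK_{UV}=I(f;g)-I(U;V)\le I(f;g).$$
If $\ell(\mu_u),\ell(\nu_v)\le d/100$, then Gibbs' inequality and Lemma 4 give
$$\mathbb E[X\mid U=u,V=v]\le\frac{K_{uv}+\lambda z}{\log z}+C\sqrt{\ell(\mu_u)\ell(\nu_v)}.$$
For the other pairs $(u,v)$, use $X\le d$. Now average over $(U,V)$, and apply Cauchy–Schwarz, (7) and (8). ∎

### 3.3 The operator norm

**Proposition 6.** Suppose $d\log q\ge2400k$ and $e\le z\le q^{1/10}$. Let $f_1,\dots,f_k,g_1,\dots,g_k$ be independent and uniform in $\mathcal P$, and let $\mathbf X=(X(f_i,g_j))_{i,j\le k}$. With probability at least $1-e^{-k}$,
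$$\|\mathbf X\|\lesssim T:=k\lambda+\sqrt{k\lambda z}+\sqrt{kd/\log z}.$$

*Proof.* It suffices to show that
$$\|\mathbb E[\mathbf X\mid\mathcal E]\|\le C_2T\quad\text{for every event $\mathcal E$ with }\Pr[\mathcal E]\ge e^{-6k}, \tag{9}$$
with $C_2$ absolute. Indeed, (9) forces $\Pr[x^T\mathbf Xy>C_2T]<e^{-6k}$ for all fixed unit vectors $x,y$. A union bound over the $81^k$ pairs of net points then finishes the proof.

Fix such an event, and work under the conditional law from now on. Write $F=(f_i)_i$ and $G=(g_j)_j$. Their joint density is at most $e^{6k}$, so $H(F,G)\ge2kd\log q-6k$. Define
$$\mathcal F_{ij}=(f_{<i},g_{<j}),\qquad I_{ij}=I(f_i;g_j\mid\mathcal F_{ij}),$$
$$a_i=1+d\log q-H(f_i\mid f_{<i},G),\qquad b_j=1+d\log q-H(g_j\mid g_{<j},F).$$
The chain rule gives
$$\sum_{i,j}I_{ij}=I(F;G)\le6k,\qquad\sum_ia_i\le7k,\qquad\sum_jb_j\le7k. \tag{10}$$

Apply Lemma 5 to $(f_i,g_j)$ given $\mathcal F_{ij}$, and average over $\mathcal F_{ij}$. Conditioning reduces entropy, so by Cauchy–Schwarz the second term averages to at most $C\sqrt{a_ib_j}/\log q$.

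For the third term, let $\rho$ be the density of $\mathcal F_{ij}$. The conditional densities of $f_i$ and $g_j$ are at most $e^{6k}/\rho(\mathcal F_{ij})$, and $\mathbb E[1/\rho(\mathcal F_{ij})]\le1$. So the third term averages to at most
$$Ce^{6k}q^{-d/200}\le Cq^{-d/400}\lesssim1/\log q.$$
This is absorbed by the second term, since $a_i,b_j\ge1$.

Use the lemma once with $z$ and once with $e$ in place of $z$, and also use $X\le d$. We obtain
$$\mathbb EX(f_i,g_j)\le\min\Big\{d,\ \frac{I_{ij}+\lambda z}{\log z},\ I_{ij}+e\lambda\Big\}+C\frac{\sqrt{a_ib_j}}{\log q}.$$
If $I_{ij}\ge\lambda z$, the minimum is at most $\sqrt{2dI_{ij}/\log z}$. Otherwise it is at most $e\lambda+\sqrt{\lambda zI_{ij}}$. Thus
$$0\le\mathbb EX(f_i,g_j)\le e\lambda+\Big(\sqrt{2d/\log z}+\sqrt{\lambda z}\Big)\sqrt{I_{ij}}+C\frac{\sqrt{a_ib_j}}{\log q}.$$
By (10), the matrix of these expectations has Frobenius norm $O(T+k/\log q)$. Finally, $k/\log q\le\sqrt{kd/\log z}$, because $k\le d\log q$ and $z\le q$. This proves (9). ∎

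### 3.4 Proof of Theorem 1(a) under (II)

Keep the hypotheses of Proposition 6, with $k$ larger than an absolute constant. Let $\Gamma=(Q(f_i,g_j)/s)_{ij}$ and $\eta=(d+CT)/s$, with $C$ large enough.

If $f_i\ne g_j$ for all $i,j$, then $\|\Gamma\|\le2\|\mathbf X\|/s$, and also $\|\Gamma\|\le kd/s\le k\eta$. Some $f_i$ equals some $g_j$ with probability at most $k^2q^{-d}$, and in all cases $\|\Gamma\|\le k\le ks\eta$. Since $s^2q^{-d}\le q^{-d/2}\le e^{-1200k}$,
$$\mathbb E(\|\Gamma\|^2-\eta^2)_+\le\eta^2\big(k^2e^{-k}+k^4s^2q^{-d}\big)\le\eta^2e^{-k/2}.$$
By Lemma 3, for each unit vector $x$, with probability at least $1-5e^{-k/2}$,
$$\big|\|Ax\|^2-1\big|\lesssim\frac{d+\sqrt{kd/\log z}}s+\frac kq+\sqrt{\frac{kz}{sq}}. \tag{11}$$

Now let $(m,s)$ be $C_*$-admissible through (II), and write $t=t(m)$. Note that
$$\max\Big\{1+\frac p{\log m},\sqrt{\frac p{\log B}}\Big\}\le t\le2p.$$
Fix a large constant $K$, and then take $C_*$ large in terms of $K$. Reduce $s$ to $\lceil Kt/\varepsilon\rceil$. By Bertrand's postulate, choose a prime $q\in[m/(2s),m/s]$. Then
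$$q\ge\frac{C_*p}{4K\varepsilon}\ge s,\qquad q^2\ge sq\ge m/2\ge B.$$
Set
$$k=\lceil4p\rceil,\qquad d=4+\lceil2400k/\log q\rceil,\qquad z=B^{1/20}.$$
We have $d\lesssim1+p/\log m\le t$, so $d\le s$. Also $e\le z\le q^{1/10}$ and $5e^{-k/2}\le\delta$. Hence (11) holds with probability at least $1-\delta$. We bound its three terms.

- Since $\sqrt{kd/\log z}\lesssim t$, the first is $O(\varepsilon/K)$.
- The second is $O(K\varepsilon/C_*)$.
- From $B\ge pt\ge p^{3/2}/\sqrt{\log B}$ we get $p\lesssim B^{3/4}$. So the third is $O(\varepsilon\sqrt{pz/B})=O(\varepsilon B^{-1/10})$, where $B\ge C_*$.

For suitable $K$ and $C_*$, the error is at most $\varepsilon$. The matrix has $sq\le m$ rows, and we pad it with zero rows. ∎

## 4. A multiscale CountSketch: condition (I)

Let $(m,s)$ be $C_*$-admissible through (I). Put $s'=\min\{s,1/\varepsilon\}$ and $N=\lfloor\log_2(s'+1)\rfloor\asymp\Lambda(s)$. Thus $B\ge C_*p$ and $NB\gtrsim C_*/\delta$.

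**Construction.** For each $r=0,\dots,N-1$, create $2^r$ blocks of weight $2^{-r}/N$. Block $b$, of weight $\omega_b$, gets $q_b=\lfloor m\omega_b\rfloor$ rows. In block $b$, column $i$ has the single nonzero entry $\sigma_i\sqrt{\omega_b}$, in a uniformly random row $h_b(i)$. The signs $\sigma_i$ are uniform, and all choices are independent.

The weights sum to $1$, so at most $m$ rows are used. There are $2^N-1\le s'$ blocks. Since $m\omega_b\ge m/s'^2\ge B$, we have $q_b\ge m\omega_b/2$.

Fix a unit vector $x$ and put $y_i=\sigma_ix_i$. Then
$$\|Ax\|^2-1=\sum_bY_b+\Big(\sum_b\frac{\omega_b}{q_b}\Big)\Big(\big(\textstyle\sum_iy_i\big)^2-1\Big), \tag{12}$$
where
$$Y_b=\sum_{i<j}\alpha_{bij}\chi_{bij},\qquad\alpha_{bij}=2\omega_by_iy_j,\qquad\chi_{bij}=\mathbf 1_{h_b(i)=h_b(j)}-1/q_b.$$
We have $\sum_b\omega_b/q_b\le2s'/m\le2\varepsilon/B$. By Hoeffding's inequality, $(\sum_iy_i)^2\le4p$ with probability at least $1-2\delta^2$. On that event, the last term of (12) has absolute value at most $\varepsilon/4$.

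Now fix the signs. The $Y_b$ are independent and centered. The $\chi_{bij}$ are pairwise independent, so
$$\mathbb EY_b^2\le\sum_{i<j}\alpha_{bij}^2/q_b\le4\omega_b/m. \tag{13}$$
The different scales improve Chebyshev's bound for the individual blocks by a factor $N$.

**Lemma 7.** If $\eta>0$ and $\theta:=1/(N\eta^2m)\le1/4$, then $\sum_b\Pr[|Y_b|>2\eta]\lesssim\theta$.

*Proof.* Fix $i<j$ with $x_ix_j\ne0$, and let $u_r=2^{1-r}|x_ix_j|/(N\eta)$. Summing over scales gives
$$\sum_b\frac1{q_b}\min\Big\{1,\frac{\alpha_{bij}^4}{\eta^4}\Big\}\le8\theta x_i^2x_j^2\sum_r\min\{u_r^{-2},u_r^2\}\lesssim\theta x_i^2x_j^2. \tag{14}$$
Call a pair *large* in block $b$ if $|\alpha_{bij}|>\eta$, and *small* otherwise. By (14), the expected number of collisions of large pairs, summed over all blocks, is $O(\theta)$. If no large pair collides in block $b$, then by (13) the contribution of the large pairs to $Y_b$ has absolute value at most
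$$\sum_{\rm large}|\alpha_{bij}|/q_b\le4\omega_b/(\eta m)\le4\theta\eta\le\eta.$$

Let $Y'_b$ be the contribution of the small pairs. Expand $\mathbb E(Y'_b)^4$ over quadruples of pairs. A term vanishes if some index occurs exactly once. If all four pairs are equal, use $\mathbb E\chi^4\le1/q_b$.

In every other term two pairs differ. Pairwise independence and $|\chi|\le1$ then give $|\mathbb E\prod\chi|\le4/q_b^2$. There are $O(1)$ patterns of repeated indices, and $\sum_i|x_i|^a\le1$ for $a\ge2$. So the coefficients of these terms have total absolute value $O(\omega_b^4)$. Hence
$$\mathbb E(Y'_b)^4\le\sum_{\rm small}\alpha_{bij}^4/q_b+C\omega_b^2/m^2.$$
Since $\sum_b\omega_b^2\le2/N^2$, Markov's inequality and (14) give $\sum_b\Pr[|Y'_b|>\eta]\lesssim\theta+\theta^2$. ∎

**Proof of Theorem 1(a) under (I).** Put $\tau=\varepsilon/(100p)$. For large $C_*$, Lemma 7 gives
$$\sum_b\Pr[|Y_b|>\varepsilon/4]\le\delta/4,\qquad\sum_b\Pr[|Y_b|>\tau]\le p^2\delta.$$
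By independence, outside an event of probability $\delta/4+p^4\delta^2$, at most one $|Y_b|$ exceeds $\tau$, and that one is at most $\varepsilon/4$.

Let $\widetilde Y_b=Y_b\mathbf 1_{|Y_b|\le\tau}$. Since $\mathbb EY_b=0$, Cauchy–Schwarz and (13) give
$$\Big|\sum_b\mathbb E\widetilde Y_b\Big|\le\sqrt{4/m}\,\sqrt{p^2\delta}\le\varepsilon/4.$$
Bernstein's inequality gives
$$\Pr\Big[\Big|\sum_b(\widetilde Y_b-\mathbb E\widetilde Y_b)\Big|>\frac\varepsilon4\Big]\le2\exp\Big(-\frac{\varepsilon^2/32}{4/m+\tau\varepsilon/6}\Big)\le2\delta^2.$$
So (12) is at most $\varepsilon$ in absolute value, except with probability $\delta/4+(p^4+4)\delta^2\le\delta$. ∎

## 5. The lower bound: proof of Theorem 1(b)

Let $(m,s)$ be achievable on $\mathbb R^n$, with $n\ge(\varepsilon\delta)^{-3}$. The distributional JL lower bound gives $B\gtrsim p$. In particular $B\ge2^{13}$.

Let $c_1$ be a small absolute constant. If (I) holds with $K=c_1$, we are done. So assume
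$$\Delta:=\delta\Lambda(s)<c_1/B. \tag{15}$$
We must prove $\varepsilon s\gtrsim t(m)$ and $B\gtrsim p\,t(m)$. Put $\gamma=\max\{4\varepsilon,1/(8s)\}$.

### 5.1 Extracting a distribution on columns

**Lemma 8.** There is a finitely supported distribution on nonnegative $s$-sparse unit vectors in $\mathbb R^m$ with the following properties. For independent samples $v,v',v^1,v^2,\dots$ and $G=\langle v,v'\rangle$,
$$\mathbb E[G^2\mathbf 1_{G>\gamma}]\le\frac1{32m}, \tag{16}$$
$$\Pr\Big[\sum_{a\ne b\le k}\langle v^a,v^b\rangle>4\varepsilon k\Big]\le e^{-p/2}\qquad(2\le k\le p/10). \tag{17}$$
The sum in (17) is over ordered pairs.

*Proof.* For a fixed matrix with columns $A_1,\dots,A_n$, define
$$\phi_k=\Pr\Big[\,\Big|\big\|\textstyle\sum_{a\le k}\xi_aA_{i_a}\big\|^2-k\Big|>\varepsilon k\Big],$$
where the indices $i_a\in[n]$ and the signs $\xi_a$ are independent and uniform. For $k\le\max\{p,1/\varepsilon\}$, the mean of $\phi_k$ over the random matrix is at most $\delta+k^2/n\le2\delta$.

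Let $\mathcal K$ be the set of $k\in\{1,2,4,\dots\}$ with $\gamma/2<2\varepsilon k<1$. Then $|\mathcal K|\lesssim\Lambda(s)$, and the intervals $(2\varepsilon k,4\varepsilon k]$ with $k\in\mathcal K$ cover $(\gamma,1]$. By Markov's inequality we can fix a matrix with
$$\sum_{k\le p}\phi_k\le6p\delta,\qquad\sum_{k\in\mathcal K}\phi_{2k}\lesssim\Delta.$$
For small $c_1$, this gives $\phi_{2k}\le1/8$ for all $k\in\mathcal K$.

Call an index $i$ *normal* if $|\|A_i\|^2-1|\le\varepsilon$. A fraction $1-\phi_1$ of the indices are normal. For these, let $u_i=\pm A_i/\|A_i\|$, with the sign that makes $u_i$ nonnegative.

For $k\in\mathcal K$, form a graph on $[n]$, with loops allowed, by joining normal indices $i,j$ when $\langle u_i,u_j\rangle>2\varepsilon k$. Such indices satisfy $|\langle A_i,A_j\rangle|>\varepsilon k$.

Sample $2k$ indices, and let $Z=\|\sum_a\xi_aA_{i_a}\|^2-2k$. For $a\neq b$, the average of $\xi_a\xi_bZ$ over the four choices of $(\xi_a,\xi_b)$ is $2\langle A_{i_a},A_{i_b}\rangle$. So if $i_a$ and $i_b$ are joined, one of the four choices gives $|Z|>2\varepsilon k$. Therefore
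$$\Pr[\text{some edge joins the first $k$ samples to the last $k$}]\le4\phi_{2k}. \tag{18}$$

Call a vertex *$k$-heavy* if it has more than $n/k$ neighbours. If the first sample is $k$-heavy, then the event in (18) has conditional probability at least $1/2$. Hence at most a fraction $8\phi_{2k}$ of the vertices are $k$-heavy.

Delete the edges that meet $k$-heavy vertices. Let $\pi$ be the probability that two independent uniform indices are still joined. Let $W$ count the remaining edges between the first $k$ samples and the last $k$. Then $\mathbb EW=k^2\pi$, and the degree bound gives $\mathbb EW^2\le k^2\pi(3+k^2\pi)$. By Cauchy–Schwarz and (18),
$$\frac{k^2\pi}{3+k^2\pi}\le\Pr[W>0]\le4\phi_{2k},\qquad\text{so}\qquad k^2\pi\le24\phi_{2k}.$$

Let $U$ be the set of normal indices that are not $k$-heavy for any $k\in\mathcal K$. Then $|U|\ge n/2$. Take $v=u_i$ with $i$ uniform in $U$. For $k\in\mathcal K$ we have $\Pr[G>2\varepsilon k]\le96\phi_{2k}/k^2$. Summing over $\mathcal K$ gives $\mathbb E[G^2\mathbf 1_{G>\gamma}]\lesssim\varepsilon^2\Delta$. By (15), this yields (16) when $c_1$ is small.

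For (17), consider the experiment defining $\phi_k$. With probability at least $4^{-k}$, all $k$ indices lie in $U$ and all the vectors $\xi_aA_{i_a}$ are nonnegative. Conditioned on this, the $u_{i_a}$ are independent copies of $v$. If the event in (17) also holds, then
$$\big\|\textstyle\sum_a\xi_aA_{i_a}\big\|^2>(1-\varepsilon)(1+4\varepsilon)k\ge(1+\varepsilon)k.$$
So the probability in (17) is at most $4^k\phi_k\le4^{p/10}\cdot6p\delta\le e^{-p/2}$. ∎

### 5.2 Large overlaps are not too rare

Let $r$ be a median of $\|v\|_1^2$. By Cauchy–Schwarz, $1\le r\le s$. Put
$$j=\max\{1,\lfloor p/(100\log m)\rfloor\}\asymp1+p/\log m.$$

**Lemma 9.** We have $\gamma=4\varepsilon$, and $\Pr[\,j/(4r)\le G\le4\varepsilon\,]\ge B^{-2j}$.

*Proof.* For $a\in[m]$, let $w_a=v_a^2$ if $v_a\ge1/(2\sqrt r)$, and $w_a=0$ otherwise. Define $w'$ from $v'$ in the same way. If $\|v\|_1^2\le r$, then $\sum_aw_a\ge1-\|v\|_1/(2\sqrt r)\ge1/2$. This happens with probability at least $1/2$.

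For $l\ge1$, let $\sum^*$ denote the sum over ordered $l$-tuples of distinct coordinates, and set
$$W_l={\sum}^*\prod_{i\le l}w_{a_i}w'_{a_i}.$$
Then $W_l\le G^{2l}\le1$, and $W_l\ne0$ implies $G\ge l/(4r)$. By independence and Cauchy–Schwarz,
$$\mathbb EW_l={\sum}^*\Big(\mathbb E\prod_iw_{a_i}\Big)^2\ge m^{-l}\Big(\mathbb E{\sum}^*\prod_iw_{a_i}\Big)^2. \tag{19}$$

For $l=1$ this gives $\mathbb EW_1\ge1/(16m)$. By (16),
$$\gamma^2\Pr[1/(4r)\le G\le\gamma]\ge1/(32m).$$
In particular $\gamma\ge1/(4r)>1/(8s)$, so $\gamma=4\varepsilon$. The probability is then at least $1/(512B)\ge B^{-2}$. This settles the case $j=1$.

Now let $j\ge2$, so that $e^{-p/2}\le m^{-50j}$. We claim that $\Pr[\|v\|_\infty^2>8\varepsilon/j]\le1/4$. Otherwise some coordinate $a$ has $\Pr[v_a^2>8\varepsilon/j]>1/(4m)$. Then $j$ independent samples all have this property with probability at least $(4m)^{-j}>e^{-p/2}$. Their inner products add up to more than $8\varepsilon(j-1)\ge4\varepsilon j$, which contradicts (17).

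So with probability at least $1/4$, we have both $\sum_aw_a\ge1/2$ and $\max_aw_a\le1/(4j)$. On this event, choosing the $j$ distinct coordinates one at a time shows that $\sum^*\prod_{i\le j}w_{a_i}\ge4^{-j}$. By (19),
$$\mathbb EW_j\ge\tfrac1{16}(16m)^{-j}.$$
By (17) with $k=2$, the event $G>4\varepsilon$ contributes at most $m^{-50j}$, which is less than half of this lower bound. Hence
$$\Pr[j/(4r)\le G\le4\varepsilon]\ge\frac{(16m)^{-j}}{32(4\varepsilon)^{2j}}=\frac{(256B)^{-j}}{32}\ge B^{-2j}.\qquad∎$$

### 5.3 Sparsity

The event in Lemma 9 has positive probability, so $\varepsilon r\ge j/16$. Let
$$h=\Big\lfloor\sqrt{p/(5j\log B)}\Big\rfloor,$$
and suppose $h\ge1$. Call two vectors *adjacent* if their inner product is at least $j/(4r)$. Take two independent groups of $h$ samples each. Two applications of Jensen's inequality show that all $h^2$ cross pairs are adjacent with probability at least
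$$\Pr[G\ge j/(4r)]^{h^2}\ge B^{-2jh^2}\ge e^{-2p/5}>e^{-p/2}.$$
Since $2h\le p/10$, (17) forces $2h^2j/(4r)\le8\varepsilon h$. That is, $\varepsilon r\ge jh/16$.

Whether or not $h\ge1$, we conclude that
$$\varepsilon s\ge\varepsilon r\ge\frac{j\max\{1,h\}}{16}\gtrsim j+\sqrt{\frac{jp}{\log B}}\gtrsim t(m). \tag{20}$$

### 5.4 Dimension

Since $v$ is nonnegative,
$$\mathbb EG=\|\mathbb Ev\|^2\ge\frac{(\mathbb E\|v\|_1)^2}m\ge\frac r{4m}.$$
We now bound $\mathbb EG$ from above. By (16) and $\gamma=4\varepsilon$,
$$\mathbb E[G\mathbf 1_{G>4\varepsilon}]\le\frac1{128\varepsilon m}=\frac{\varepsilon}{128B}\lesssim\frac\varepsilon p.$$
By (17) with $k=\lfloor p/10\rfloor$,
$$k(k-1)\,\mathbb E[G\mathbf 1_{G\le4\varepsilon}]\le4\varepsilon k+4\varepsilon k^2e^{-p/2}.$$
Thus $\mathbb EG\lesssim\varepsilon/p$. Comparing the two bounds on $\mathbb EG$ and using (20) gives
$$B=\varepsilon^2m\gtrsim p\,\varepsilon r\gtrsim p\,t(m).$$
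Together with (20), this is condition (II) with an absolute constant. Theorem 1 is proved. ∎
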